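\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\DD}{\mathbb D}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Decidability of conjugacy for hyperbolic maps]{Paths of bounded depth and decidability of conjugacy for hyperbolic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We join any two maps in a hyperbolic component by a path on which the time needed to trap the critical points obeys a linear bound. This gives an algorithm that decides whether two hyperbolic rational maps lie in the same component, whether or not their Julia sets are connected. It also gives an algorithm that decides topological conjugacy for a class of rational maps containing all postcritically finite maps and all structurally stable hyperbolic maps.
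\end{abstract}
\maketitle

\section{Introduction}

Building on \cite{BBY,SY}, Rafi, Selinger and Yampolsky \cite{RSY} proved that Thurston equivalence of postcritically finite branched coverings is decidable. Bartholdi and Dudko \cite{BD} treat the same problem by algebraic methods. A principal use of Thurston equivalence is to tell hyperbolic components apart. If the maps in a hyperbolic component of $\Rat_d$ have connected Julia sets, then the component contains a postcritically finite map, unique up to M\"obius conjugacy \cite{MP}, and the Thurston class of this map identifies the component. If the Julia sets are disconnected, there is no such map. In this article we solve the decision problem for all hyperbolic components.

Several parts of the disconnected case have been studied before. Przytycki \cite{Pr} gave criteria for a component to contain a polynomial. Cui and Tan \cite{CT} and Zhang and Jiang \cite{ZJ} extended Thurston's theorem to subhyperbolic maps; their invariant includes the holomorphic dynamics near the attracting cycles, so it varies inside a component. DeMarco and Pilgrim \cite{DP} classified polynomials on their basins of infinity. Wang and Yin \cite{WY} described the components with Cantor sets of circles, and Luo \cite{Luo} studied maps with finitely connected Fatou components.

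There are two obstacles in general. First, the dynamics on the Julia set does not determine the component \cite{Luo}. Second, the method of \cite{RSY} rests on finite generating sets for groups of self-equivalences, and the corresponding group here need not be finitely generated. For $d\ge3$, the fundamental group of the component containing $z^d+c$, with $c$ large, maps onto the automorphism group of the one-sided $d$-shift, which is infinitely generated \cite{BDK,BFK}. So a path in a component cannot always be deformed into a fixed semialgebraic subset. We show that it can be \emph{replaced} by a path in such a subset.

By \emph{linearization disks} we mean a forward invariant family of disks, one about each attracting periodic point, that are round in the Koenigs coordinates (Definition~\ref{def:target}). The estimate behind all our results is the following.

\begin{theorem}\label{thm:linear}
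Let $f$ and $g$ lie in the same hyperbolic component of $\Rat_d$ and have $p$ attracting periodic points, none of them superattracting. Suppose that the $N$-th iterate of each map sends all of its critical points into linearization disks. Then $f$ and $g$ are joined by a path of hyperbolic maps that have the same property with $4d(N+2)+2p$ in place of $N$.
\end{theorem}

A version for maps with prescribed critical orbit relations (Theorem~\ref{thm:depth}) leads to our two main results.

\begin{theorem}\label{thm:components}
There is an algorithm that takes two hyperbolic rational maps of degree $d$ and decides whether they lie in the same hyperbolic component of $\Rat_d$. The same holds for the hyperbolic components of the space of polynomials of degree $d$.
\end{theorem}

\begin{theorem}\label{thm:conjugacy}
There is an algorithm that takes two subhyperbolic rational maps with algebraic coefficients, neither of which has an infinite critical orbit converging to a superattracting cycle, and decides whether they are topologically conjugate on the Riemann sphere.
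\end{theorem}

In Theorem~\ref{thm:components} the coefficients may be arbitrary complex numbers, given by an oracle for rational approximations. Theorem~\ref{thm:conjugacy} covers all postcritically finite maps and all structurally stable hyperbolic maps with algebraic coefficients. In the excluded case, equalities between absolute values of B\"ottcher coordinates are conjugacy invariants, and we do not know how to test them. In both theorems, (sub)hyperbolicity is an assumption on the input.

We also obtain a finiteness theorem. For precise counts of certain components with connected Julia sets, see \cite{KR,GOV}.

\begin{theorem}\label{thm:count}
For each $d$ there is a constant $C$ such that, for all $n$, at most $C^n$ hyperbolic components of $\Rat_d$ consist of maps whose postcritical set meets at most $n$ Fatou components.
\end{theorem}

The proof begins by pushing the critical orbits into the linearization disks with a quasiconformal surgery. This idea is due to Przytycki \cite{Pr}. The new point is to compare different ways of pushing. Two of them differ by braids, each supported between consecutive terms of a nested chain of subsurfaces. The chain may be arbitrarily long, but relative to the marked points it changes its isotopy type only linearly many times. We construct a short chain that carries an isotopic braid, and rigidity shows that the new braid produces the same rational map as the old one.

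\section{Background}

\subsection{Marked rational maps}

Fix $d\ge2$, and let $\Rat_d$ and $\Poly_d$ be the spaces of all rational maps and all polynomials of degree $d$. Attracting cycles include superattracting ones. A rational map is \emph{hyperbolic} if every critical orbit converges to an attracting cycle, and \emph{subhyperbolic} if every infinite critical orbit does. If a subhyperbolic map has an attracting cycle, then its Fatou set is the union of the attracting basins and its Julia set has zero area \cite{Mil,McM}.

\begin{definition}
A \emph{scheme} $\Sigma$ consists of finite sets $\emptyset\ne A\subset P\subset Q$ with $|P|\ge3$, a map $\tau\colon P\to Q$ with $\tau(A)=A$, and a function $\delta\colon P\to\{1,2,\dots\}$ with $\sum(\delta(q)-1)=2d-2$. The points of $V=Q\setminus P$ are called \emph{free}.

Let $X(\Sigma)$ be the variety of pairs $(f,\iota)$, where $f\in\Rat_d$ and $\iota\colon Q\to\hC$ is an injection such that
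\[
f(\iota(q))=\iota(\tau(q))\quad\text{and}\quad \deg_{\iota(q)}f=\delta(q)\qquad\text{for all }q\in P.
\]
Let $H(\Sigma)\subset X(\Sigma)$ be the open subset on which the cycles in $\iota(A)$ are attracting and $\iota(V)$ lies in their immediate basins.
\end{definition}

We usually identify $Q$ with $\iota(Q)$. All critical points of $f$ belong to $P$, so the maps in $H(\Sigma)$ are subhyperbolic. We write $\Omega_a$ for the Fatou component containing $a\in A$, and $\Omega$ for the union of these disjoint components.

Homeomorphisms preserve orientation unless we say otherwise. An \emph{isotopy rel $E$} is an isotopy $\chi_t$ of the sphere that starts at the identity and fixes $E$ pointwise. If $E$ contains the critical values of $f$ and $f(E)\subset E$, then $\chi_t$ has a lift $\tilde\chi_t$ with $f\circ\tilde\chi_t=\chi_t\circ f$, and this lift is again an isotopy rel $E$.

To \emph{straighten} an invariant Beltrami coefficient is to conjugate by the normalized solution of the Beltrami equation. This solution depends continuously on the coefficient with respect to almost everywhere convergence with uniformly bounded dilatation.

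\subsection{Targets and depth}

\begin{definition}\label{def:target}
Let $A$ be a union of attracting cycles of $f$, and let $\delta(a)=\deg_af$. A \emph{target} is a union $B$ of closed disks $B_a=\varphi_a(\ov\DD)$, $a\in A$, where $\varphi_a$ is univalent near $\ov\DD$, $\varphi_a(0)=a$, and
\[
f(\varphi_a(z))=\varphi_{f(a)}\big(\lambda_a z^{\delta(a)}\big),\qquad 0<|\lambda_a|<1 .
\]
We set $r(B)=\max_a|\lambda_a|$. If $\delta=1$ on $A$, we call the interiors of the $B_a$ \emph{linearization disks}.
\end{definition}

\begin{lemma}\label{lem:target}
Arbitrarily small targets exist. Any two targets for $f$ and $A$ are joined by a continuous family of targets. If $f$ and $A$ vary continuously and the local degrees $\delta(a)$ stay constant, then any target extends to a continuous family of targets for nearby maps.
\end{lemma}

\begin{proof}
The Koenigs and B\"ottcher coordinates exist, are unique up to a linear factor, and depend continuously on the map \cite{Mil}. By uniqueness, two targets differ only in their radii, and we can interpolate the logarithms of the radii linearly. For the last claim, the functional equation extends the coordinate of a nearby map to a neighborhood of $B_a$. The extension is uniformly close to $\varphi_a^{-1}$, so it is univalent on a slightly smaller neighborhood.
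\end{proof}

Let $W_j(B)$ be the union of the components of $f^{-j}(\inte B)$ that meet $A$. These sets increase with $j$ and exhaust $\Omega$.

\begin{definition}
The \emph{depth} of $(f,\iota)\in H(\Sigma)$ is the least $j$ such that $V\subset W_j(B)$ for some target $B$.
\end{definition}

\subsection{Known results}

The first result we need is due to McMullen and Sullivan \cite[\S7]{MS}.

\begin{theorem}\label{thm:MS}
In a holomorphic family of rational maps over a complex manifold, consider the parameters near which the number of critical points and the set of critical orbit relations $f^i(c)=f^j(c')$ are constant. They form an open dense set, and any two maps in one component of this set are quasiconformally conjugate.
\end{theorem}

Modulo M\"obius conjugacy, $X(\Sigma)$ is locally the deformation space of $f\colon(\hC,P)\to(\hC,Q)$ introduced by A.~Epstein. His smoothness theorem (see \cite{BCT} and \cite[Theorem 1.2]{HK}) therefore reads as follows.

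\begin{theorem}\label{thm:Epstein}
If $f$ is not a Latt\`es map, then $X(\Sigma)$ is a complex manifold near $(f,\iota)$.
\end{theorem}

Finally, we use real algebraic geometry \cite{BPR}.

\begin{theorem}\label{thm:RAG}
The first order theory of the real field is decidable. A set defined by a first order formula with rational coefficients has finitely many components, these are path connected, and one can decide whether two points with algebraic coordinates lie in the same component. If the numbers of variables and of polynomials in the formula are bounded, then the number of components is bounded by a polynomial in the maximal degree.
\end{theorem}

\section{Paths of bounded depth}

This section is devoted to the following form of Theorem~\ref{thm:linear}.

\begin{theorem}\label{thm:depth}
Every component of $H(\Sigma)$ contains a point of depth $0$. For each $N\ge2|Q|$, the points of depth at most $N$ in the component form a path connected set.
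\end{theorem}

\subsection{Some tools}

Let $(f,\iota)\in H(\Sigma)$. A \emph{trap} is an open set $U$ with $\ov U\subset\Omega$ and $f(\ov U)\subset U$ such that, for each $a\in A$, the set $U\cap\Omega_a$ is connected and contains $a$. A \emph{move in $U$} is a smooth isotopy $h_t$, $0\le t\le1$, with $h_0=\id$, supported in a compact subset of $U\setminus(f(\ov U)\cup P)$.

\begin{lemma}\label{lem:move}
Let $U$ be a trap containing $V$, and let $h_t$ be a move in $U$. Then $h_t\circ f=f$ near $\ov U$, and $A$ has the same basin under $h_t\circ f$ as under $f$. There is a continuous family of quasiconformal maps $\psi_t$, with $\psi_0=\id$, such that
\[
\big(\psi_t\circ h_t\circ f\circ\psi_t^{-1},\ \psi_t\circ h_t\circ\iota\big)
\]
is a path in $H(\Sigma)$. The Beltrami coefficient of $\psi_t$ vanishes near $\ov U$ and outside the basin of $A$, and its dilatation is at most that of $h_t$. If $B\subset\ov U$ is a target and $f^j(U)\subset\inte B$, then every point of the path has depth at most $j$.
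\end{lemma}

\begin{proof}
Let $K$ be the support of the move. The map $h_t\circ f$ differs from $f$ only on the compact set $f^{-1}(K)$, which misses $\ov U$. An orbit of $h_t\circ f$ enters $U$ at the same moment as the $f$-orbit of the same point, and it follows $f$ afterwards. This proves the first two claims.

Since $f^n(K)\subset f(\ov U)$ for $n\ge1$, the sets $f^{-n}(K)$, $n\geq0$, are disjoint. Define $\mu_t$ on $f^{-n}(K)$, $n\ge1$, as the pullback by $f^n$ of the Beltrami coefficient of $h_t$, and set $\mu_t=0$ elsewhere. Then $\mu_t$ is invariant under $h_t\circ f$, vanishes near $\ov U$, and is continuous in $t$. Let $\psi_t$ straighten it. Since $h_t$ fixes $P$, we get a path in $X(\Sigma)$. Near $\ov U$, the map $\psi_t$ is a conformal conjugacy from $f$ to the new rational map, and $\psi_t(U)$ contains the new free points. The remaining claims follow.
\end{proof}

The next lemma is the usual pullback argument; compare the uniqueness statements in \cite{CT,ZJ}.

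\begin{lemma}\label{lem:rigid}
Let $(f,\iota),(g,\kappa)\in H(\Sigma)$. Let $D\subset\Omega$ be a union of closed Jordan disks, one about each point of $A$, with $f(D)\subset D$, and put $E=D\cup\bigcup_{i\ge0}f^i(Q)$. Suppose that $\theta_0,\theta_1$ are homeomorphisms of the sphere, isotopic rel $E$, such that
\[
\theta_0\circ f=g\circ\theta_1,\qquad \theta_0\circ\iota=\kappa,
\]
and $\theta_0$ is conformal near $D$. Then $(f,\iota)$ and $(g,\kappa)$ are M\"obius conjugate.
\end{lemma}

\begin{proof}
The set $E\setminus D$ is finite. After changing $\theta_0$ by an isotopy rel $E$ and $\theta_1$ by its lift, we may assume that $\theta_0$ is quasiconformal, and conformal near every attracting periodic point of $f$. Repeated lifting gives maps $\theta_n$ that agree on $E$ and satisfy $\theta_n\circ f=g\circ\theta_{n+1}$. The Beltrami coefficient of $\theta_n$ is the pullback by $f^n$ of that of $\theta_0$. It has uniformly bounded dilatation and tends to zero on the Fatou set, hence almost everywhere. As $|Q|\ge3$, the maps $\theta_n$ converge to a M\"obius map, which is the required conjugacy.
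\end{proof}

\subsection{Maps of depth zero}

In this subsection $(f,\iota)\in H(\Sigma)$, and $B$ is a target with $V\subset\inte B$. Put
\[
E=f(B)\cup Q .
\]
This is a finite union of disjoint closed disks and points. It contains the critical values, and $f(E)\subset E$.

A \emph{piece at $a\in A$} is a compact connected proper subsurface of $\hC$ that contains the disk $f(B)\cap\Omega_a$ and is bounded by finitely many disjoint Jordan curves missing $E$. Its \emph{holes} are the closures of its complementary components; they are disjoint closed disks. A hole is \emph{essential} if it meets $E$. Two pieces at $a$ are \emph{similar} if an isotopy rel $E$ carries the essential holes of one onto the essential holes of the other.

A \emph{frame} is a union $M$ of pieces $M^a\subset\Omega_a$, one at each $a\in A$. Two frames are similar if their pieces at each $a$ are similar. A \emph{chain of length $k$} is a sequence of frames $M_0,\dots,M_k$ with
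\[
M_0\subset B,\qquad M_{i-1}\subset\inte M_i,\qquad f(M_i)\subset\inte M_{i-1}\quad(1\le i\le k).
\]
Each term of a chain is mapped by $f$ into its own interior, and $f^k(M_k)\subset B$.

\begin{proposition}\label{prop:short}
Let $M_0,\dots,M_k$ be a chain with $k\geq1$. Let $e_t$ be an isotopy supported in a compact subset of $\inte M_k\setminus(M_{k-1}\cup P)$, such that $e_0=\id$ and $e_1$ fixes $V$ pointwise. Then there are a trap $U\supset\inte B$ with $f^{2|Q|}(U)\subset\inte B$ and a move $e'_t$ in $U$ such that $e_1'$ is isotopic to $e_1$ rel $E$.
\end{proposition}

We begin with two facts about pieces.

\begin{lemma}\label{lem:pieces}
\begin{enumerate}
\item If two pieces $S,S'$ are similar, then an isotopy rel $E$ carries $S$ into $S'$.
\item Let $D$ be a hole of a piece. Consider two finite families of disjoint closed disks in $\inte D$, where every disk meets $E$ and has boundary disjoint from $E$. If an isotopy rel $E$ carries one family to the other, then so does an isotopy rel $E$ supported in $\inte D$.
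\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that the essential holes coincide. It suffices to move all holes of $S'$ into the interiors of holes of $S$, and then to invert the isotopy. Shrink the essential holes of $S'$ slightly, and shrink the others to tiny disks. The complement of finitely many disjoint closed disks and points is connected, and $S$ has at least one hole. So the tiny disks can be slid into a hole of $S$, one at a time, without disturbing $E$ or the other disks.

(2) The complement of $D$ contains a point of $E$, so $\hC\setminus E$ retracts onto $D\setminus E$. Hence corresponding boundary curves, which are homotopic in $\hC\setminus E$, are homotopic in $\inte D\setminus E$. The curves of each family are disjoint, pairwise non-homotopic and not null-homotopic. Two such homotopic systems differ by a compactly supported ambient isotopy \cite{Ep,FM}.
\end{proof}

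The main step is that a chain can be continued from any similar frame.

\begin{lemma}\label{lem:replace}
Let $M,L$ be frames with $M\subset\inte L$ and $f(L)\subset\inte M$. Let $M'$ be a frame similar to $M$ with $f(M')\subset\inte M'$. Then there is a frame $L'$ with
\[
M'\subset\inte L',\qquad f(L')\subset\inte M',
\]
such that, for each $a\in A$, a single isotopy rel $E$ carries the essential holes of $M^a$ and $L^a$ onto those of $M'^a$ and $L'^a$, respectively.
\end{lemma}

\begin{proof}
Fix $a$ and let $b=f(a)$. By Lemma~\ref{lem:pieces}(1), an isotopy rel $E$ carries $M^b$ into $M'^b$. Its lift is an isotopy rel $E$ that carries $L^a$ to a piece $L^*$ with $f(L^*)\subset\inte M'^b$. The compact set $L^*\cup M'^a$ is connected and lies in the open set $f^{-1}(\inte M'^b)$. Choose a piece $S$ at $a$ with
\[
L^*\cup M'^a\subset\inte S\subset S\subset f^{-1}(\inte M'^b).
\]
Since $S$ is connected and lies in the Fatou set, $S\subset\Omega_a$. We will find $L'^a$ between $M'^a$ and $S$.

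Take an isotopy rel $E$ that carries the essential holes of $M^a$ onto those of $M'^a$, and let $L^\circ$ be the image of $L^a$. The essential holes of $L^\circ$ lie in the interiors of the essential holes of $M'^a$. Both $L^*$ and $L^\circ$ are isotopic to $L^a$, so some isotopy rel $E$ carries $L^*$ to $L^\circ$. It carries $S$ to a piece $S^\circ$ whose interior contains $L^\circ$.

The essential holes of $S$ and those of $S^\circ$ all lie in the interiors of essential holes of $M'^a$. Corresponding holes contain the same points of $E$, so they lie in the same hole of $M'^a$. By Lemma~\ref{lem:pieces}(2), an isotopy rel $E$ supported off $M'^a$ carries the essential holes of $S^\circ$ onto those of $S$. It carries the essential holes of $L^\circ$ to disjoint disks $G_1,\dots,G_s$. These disks miss $M'^a$, and their interiors cover the essential holes of $S$.

The inessential holes of $S$ are disjoint closed disks that miss $E$, $M'^a$ and the essential holes of $S$. By an isotopy supported near them, we can make the curves $\partial G_i$ disjoint from them. Let $L'^a$ be the piece whose holes are the $G_i$, together with the inessential holes of $S$ not contained in any $G_i$. Then $M'^a\subset\inte L'^a$ and $L'^a\subset S$, so $f(L'^a)\subset\inte M'^b$. The last two isotopies preserve the holes of $M'^a$, so following the isotopy that defined $L^\circ$ by these two gives the required one.
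\end{proof}

For a frame $M$, let $\nu(M)$ be the total number of essential holes of its pieces, and put
\[
c(M)=\nu(M)+2\,|(Q\setminus A)\cap M| .
\]

\begin{lemma}\label{lem:complexity}
We have $c(M)\le2|Q|-2$. If $M\subset\inte L$ are frames, then $c(M)\le c(L)$, and equality implies that $M$ and $L$ are similar.
\end{lemma}

\begin{proof}
Fill in the inessential holes of all pieces of $M$. The filled pieces are still disjoint, because for $a\ne b$ each of $M^a,M^b$ lies in an essential hole of the other. Together with the components of their complement, they are the vertices of a tree with $\nu(M)$ edges. Root this tree at a filled piece. At most $|A|-1$ complementary components have a child. A complementary component with no child is an essential hole containing no piece, so it contains a point of $Q\setminus M$. Counting vertices gives $\nu(M)\le 2|A|-2+|Q\setminus M|$, and the first claim follows.

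Now let $D$ be an essential hole of $M^a$. Suppose that it contains $u$ essential holes of $L^a$ and $w$ points of $Q\cap L^a$. Then $u+w\ge1$, and $c(L)-c(M)$ is the sum of $u+2w-1$ over all $a$ and $D$. Each term is non-negative. If a term vanishes, then $D$ contains exactly one essential hole of $L^a$, and the annulus between the two boundary curves misses $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
We claim that for each $i$ there is a chain of length at most $c(M_i)$ whose last term is similar to $M_i$. For $i=0$, take $M_0$ itself. If $M_{i+1}$ is similar to $M_i$, keep the chain already constructed. Otherwise $c(M_{i+1})>c(M_i)$, and Lemma~\ref{lem:replace} extends that chain by a term similar to $M_{i+1}$.

Let $M'$ be the last term of the chain obtained for $i=k-1$. Apply Lemma~\ref{lem:replace} once more, with $M=M_{k-1}$ and $L=M_k$. We get a frame $L'$ that ends a chain of length at most $2|Q|-1$. The set $U=\inte L'\cup\inte B$ is a trap with $f(\ov U)\subset M'$ and $f^{2|Q|}(U)\subset\inte B$.

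The isotopy $e_t$ is a product of isotopies with disjoint supports, one in each $\Omega_a$, and we treat them separately. Let $V_a$ be the set of free points in $\inte L^a\setminus M^a$. Their tracks under $e_t$ form a loop $\gamma$ in the space of configurations of $|V_a|$ points in $\hC\setminus(E\setminus V_a)$. Since $V_a\subset E$, these tracks stay inside essential holes of $M^a$. They also stay outside the holes of $L^a$.

The isotopy of Lemma~\ref{lem:replace} fixes $E$, so it deforms $\gamma$, with fixed base point, to a loop whose tracks lie inside the essential holes of $M'^a$ and outside the essential holes of $L'^a$. Make this loop smooth, and push its tracks off the inessential holes of $L'^a$ by an isotopy supported near those holes. The resulting loop $\gamma'$ is homotopic to $\gamma$, and its tracks lie in $\inte L'^a\setminus M'^a$. Extend $\gamma'$ to a smooth isotopy with compact support in this set that fixes $E\setminus V_a$. Isotopies that trace homotopic loops of configurations end in maps that are isotopic rel $E$, by the fibration that defines the Birman exact sequence \cite{FM}. The product of these isotopies over $a\in A$ is the required move.
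\end{proof}

\subsection{The general case}

Fix $N\ge2|Q|$. Call two points of $H(\Sigma)$ \emph{equivalent} if they are joined by a path of points of depth at most $N$. M\"obius conjugate points of depth at most $N$ are equivalent, because the M\"obius group is connected. We will assign an equivalence class to every point of $H(\Sigma)$.

\begin{definition}
Let $(f,\iota)\in H(\Sigma)$ and let $B$ be a target. A \emph{filtration based on $B$} is a sequence of traps
\[
\inte B=U_0\subset U_1\subset\dots\subset U_k,\qquad V\subset U_k,\qquad f(\ov U_j)\subset U_{j-1}\quad(1\le j\le k).
\]
A \emph{push} for this filtration is a composition $h=h_0\circ h_1\circ\dots\circ h_k$, where $h_j$ is the end of a move in $U_j$ and
\[
h_j\circ\dots\circ h_k(V)\subset U_{j-1}\qquad(1\le j\le k).
\]
\end{definition}

\begin{lemma}\label{lem:exist}
If $V\subset W_k(B)$, then there is a filtration $U_0,\dots,U_k$ based on $B$, with $B\subset U_1$ if $k\ge1$. Every filtration has a push with $h_0=\id$.
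\end{lemma}

\begin{proof}
Choose targets $B=B^0,B^1,\dots,B^k$, each in the interior of the preceding one. Take them so close to $B$ that $f(B)\subset\inte B^k$ and $V\subset W_k(B^k)$. Then $U_j=W_j(B^j)$ is a filtration with the required property.

To construct $h_j$, suppose that the free points have been brought into $U_j$. Join a free point in $U_j\setminus U_{j-1}$ to $A$ by a path in $U_j$ that avoids the other marked points. The path enters $U_{j-1}$ before it first meets the compact set $f(\ov U_j)\subset U_{j-1}$. Slide the point along the path and stop between these two moments. Repeat for the other free points.
\end{proof}

Given a push, apply Lemma~\ref{lem:move} to $h_k$. The straightening map is conformal near $\ov U_k$, so it transports the remaining traps and moves to the new rational map. Continuing with $h_{k-1},\dots,h_0$, we obtain a path of depth at most $k$ from $(f,\iota)$ to a point
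\[
h\cdot(f,\iota)=(\psi\circ h\circ f\circ\psi^{-1},\ \psi\circ h\circ\iota)
\]
of depth $0$. The dilatation of $\psi$ is at most the product of the dilatations of the $h_j$. The set $A$ has the same basin under $h\circ f$ as under $f$. The Beltrami coefficient of $\psi$ is invariant under $h\circ f$, and it vanishes near $B$ and outside this basin. These properties determine it. So, up to M\"obius conjugacy, $h\cdot(f,\iota)$ depends only on the map $h$ and not on its factorization.

\begin{proposition}\label{prop:push}
If $h$ and $h'$ are pushes for the same filtration, then $h\cdot(f,\iota)$ and $h'\cdot(f,\iota)$ are equivalent.
\end{proposition}

\begin{proof}
Let $\iota_j$ be the restriction of $h_j\circ\dots\circ h_k\circ\iota$ to $V$, let $\iota_{k+1}=\iota|_V$, and define $\iota_j'$ likewise.

\smallskip\noindent\emph{Step 1: we may assume that $\iota_j=\iota_j'$ for all $j$.}
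Suppose that $\iota_{j+1}=\iota'_{j+1}$ for some $j\ge1$, and put $K=f(\ov U_j)$. For each free point $v$, the points $\iota_j(v)$ and $\iota_j'(v)$ lie in $U_{j-1}$. They either coincide or lie in the same component of $U_j\setminus K$. In the second case they lie in the same component of $U_{j-1}\setminus K$. Indeed, if $C$ is a compact subset of a domain $O\subset\hC$, then distinct components of $O\setminus C$ lie in distinct components of $\hC\setminus C$, by the Mayer--Vietoris sequence of $\hC=O\cup(\hC\setminus C)$. We apply this with $O=U_{j-1}\cap\Omega_a$ and $C=K\cap\Omega_a$.

Hence a smooth isotopy with compact support in $U_{j-1}\setminus(K\cup P)$ carries $\iota_j'$ to $\iota_j$. It is a move both in $U_j$ and in $U_{j-1}$. If $\sigma$ is its end, we replace $h_j'$ by $\sigma\circ h_j'$ and $h'_{j-1}$ by $h'_{j-1}\circ\sigma^{-1}$. This does not change $h'$. Once this is done for $j=k,\dots,1$, we replace $h_0'$ by $h_0$. This changes $h'\cdot(f,\iota)$ by a move in $\inte B$, that is, along a path of depth $0$.

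Now every product whose $j$-th factor is $h_j$ or $h'_j$, for each $j$, is a push. So we may also assume that $h$ and $h'$ differ in a single factor, with index $j\ge1$. Write $h_j'=\beta_1\circ h_j$, where $\beta_t$ is a move in $U_j$ and $\beta_1$ fixes $\iota_j(V)$ pointwise. With $u=h_0\circ\dots\circ h_{j-1}$, we have
\[
h'=(u\circ\beta_1\circ u^{-1})\circ h .
\]

\smallskip\noindent\emph{Step 2: a chain for $h\circ f$.}
We choose compact subsurfaces $M_{j+1},M_j,\dots,M_0$, in this order, each having one component in each $\Omega_a$. Let $M_{j+1}\subset U_j$ contain $f(\ov U_j)$ and the support of $\beta_t$ in its interior. For $i\le j$, let $M_i$ be a neighborhood of $f(\ov U_i)$ so small that:
\begin{itemize}
\item $M_i\subset\inte M_{i+1}$;
\item $M_i\subset U_{i-1}$ if $i\geq1$, and $M_0\subset U_0$;
\item $M_i$ misses the support of $\beta_t$ and the supports of all $h_l$ with $l\ge i$.
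\end{itemize}
This is possible because the compact sets $f(\ov U_i)$ increase with $i$ and have one component in each $\Omega_a$. We also keep the boundaries off the finite set $u^{-1}(h(Q))$.

We have $h=u$ on $M_j$ and $u=\id$ on $M_0$. For $0\le i\le j$, the maps $h_0,\dots,h_i$ preserve $U_i$, so
\[
u(M_{i+1})=h_0\circ\dots\circ h_i(M_{i+1})\subset U_i .
\]
Therefore
\[
h\circ f\big(u(M_{i+1})\big)\subset h\big(f(U_i)\big)\subset h(\inte M_i)=\inte u(M_i).
\]
Let $(f_0,\iota^0)=h\cdot(f,\iota)$, with straightening map $\psi$, and let $B'=\psi(B)$. The sets $\psi(u(M_i))$, $0\le i\le j+1$, form a chain for $f_0$ and the target $B'$. The isotopy
\[
e_t=\psi\circ u\circ\beta_t\circ u^{-1}\circ\psi^{-1}
\]
satisfies the hypotheses of Proposition~\ref{prop:short} for this chain.

\smallskip\noindent\emph{Step 3: replacing the isotopy.}
Let $e_t'$ be the move given by Proposition~\ref{prop:short}. By Lemma~\ref{lem:move}, it produces a path of depth at most $2|Q|$ from $(f_0,\iota^0)$ to a point
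\[
(\chi'\circ e_1'\circ f_0\circ\chi'^{-1},\ \chi'\circ\iota^0).
\]
On the other hand, $e_1\circ f_0=\psi\circ h'\circ f\circ\psi^{-1}$, so
\[
h'\cdot(f,\iota)=(\chi\circ e_1\circ f_0\circ\chi^{-1},\ \chi\circ\iota^0)
\]
for a quasiconformal map $\chi$. Both $\chi$ and $\chi'$ are conformal near $B'$. Both $e_1$ and $e_1'$ are the identity near $f_0(B')$, and they are isotopic rel $f_0(B')\cup\iota^0(Q)$. Lemma~\ref{lem:rigid} now applies with
\[
D=\chi(f_0(B')),\qquad\theta_0=\chi'\circ e_1'\circ e_1^{-1}\circ\chi^{-1},\qquad\theta_1=\chi'\circ\chi^{-1}.
\]
So the path ends at a M\"obius conjugate of $h'\cdot(f,\iota)$.
\end{proof}

\begin{proposition}\label{prop:filtration}
The equivalence class of $h\cdot(f,\iota)$ depends only on $(f,\iota)$ and $B$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:push}, each filtration determines a class. If we insert a term into a filtration or append terms at its end, a push for the old filtration is a push for the new one, with trivial moves in the new terms. So the class does not change.

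Let $(U_i)_{i\le k}$ and $(U'_l)_{l\le k'}$ be filtrations based on $B$. The sets $U_{i,l}=U_i\cup U_l'$ are traps, and $f(\ov U_{i+1,l+1})\subset U_{i,l}$. Hence every lattice path from $(0,0)$ to $(k,k')$ with steps $(1,0)$, $(0,1)$ or $(1,1)$ defines a filtration. Two paths that go around the two sides of a unit square, and agree otherwise, are both obtained by insertion from the path that takes the diagonal. So all paths without diagonal steps determine the same class. The two paths along the boundary of the rectangle extend $(U_i)$ and $(U'_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Denote the class in Proposition~\ref{prop:filtration} by $T(f,\iota,B)$. We show that it is locally constant along any continuous family $(f_s,\iota_s,B^s)$ of points of $H(\Sigma)$ with targets.

At a given parameter, choose a filtration $U_0,\dots,U_k$ with $k\geq1$ and $B\subset U_1$, and a push $h$ with $h_0=\id$. All the conditions involved are open. So for nearby $s$, the sets $\inte B^s,U_1,\dots,U_k$ form a filtration for $f_s$, and $h$ is a push for it. Let $\mu_s$ be the Beltrami coefficient that is straightened to obtain $h\cdot(f_s,\iota_s)$. Its dilatation is uniformly bounded.

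Fix such a parameter $s_0$. If $z$ is in the basin of $A$ for $s_0$, choose $n$ with $(h\circ f_{s_0})^n(z)\in\inte B^{s_0}$. For $s$ near $s_0$, the value $\mu_s(z)$ is the Beltrami coefficient of $(h\circ f_s)^n$ at $z$. It is continuous at $s_0$ unless $z$ is one of the finitely many critical points of this iterate. If $z$ is in another attracting basin of $f_{s_0}$, then $\mu_s(z)=0$ for $s$ near $s_0$. The Julia set has zero area, so $\mu_s\to\mu_{s_0}$ almost everywhere as $s\to s_0$. Thus $h\cdot(f_s,\iota_s)$ is a continuous path of points of depth $0$, and $T$ is locally constant.

By Lemma~\ref{lem:target}, it follows that $T$ does not depend on $B$ and is constant on each component of $H(\Sigma)$. Every point is joined to a point of depth $0$ by the path of a push. If $(f,\iota)$ has depth at most $N$, then by Lemma~\ref{lem:exist} this path can be chosen of depth at most $N$, so $(f,\iota)$ belongs to its own class $T$. Hence all points of depth at most $N$ in one component are equivalent.
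\end{proof}

\section{From targets to round disks}

Depth is defined through transcendental coordinates. We now replace it by a semialgebraic condition. A \emph{round disk} is the image of $\DD$ under a M\"obius map.

\begin{definition}
Let $Z_\ell(\Sigma)$ be the set of $(f,\iota)\in X(\Sigma)$ for which there are round disks $D_a\ni a$, $a\in A$, such that:
\begin{itemize}
\item for each $a$, we have $f^j(\ov D_a)\subset D_a$ for some $1\le j\le \ell$;
\item for each $v\in V$, we have $f^i(v)\in\bigcup_aD_a$ for some $0\le i\le \ell$.
\end{itemize}
\end{definition}

This set is open in $X(\Sigma)$. It is defined by a first order formula with rational coefficients, which can be written down from $\Sigma$ and $\ell$. By the Schwarz lemma, at every point of $Z_\ell(\Sigma)$ the cycles in $A$ are attracting and attract $V$.

Say that $(f,\iota)\in H(\Sigma)$ has \emph{type $(N,m)$} if it has a target $B$ with
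\[
f^N(V)\subset\inte B\qquad\text{and}\qquad r(B)^m<1/8 .
\]

\begin{lemma}\label{lem:round}
A point of type $(N,m)$ lies in $Z_\ell(\Sigma)$ whenever $\ell\ge m+\max(N,|A|)$.
\end{lemma}

\begin{proof}
Choose a M\"obius coordinate $w$ in which $\varphi_a(0)=0$, $\varphi_a'(0)=1$ and $\infty\notin B_a$. By Koebe's theorems, $B_a$ contains $\{|w|<1/4\}$, and $\varphi_a$ maps $\{|z|\le1/8\}$ into $\{|w|\le8/49\}$. Let $D_a=\{|w|<1/5\}$. Then $\ov D_a\subset B_a$, and $f^n(B_a)\subset D_{f^n(a)}$ for all $n\ge m$. Take $i=N+m$, and let $j$ be the least multiple of the period of $a$ that is at least $m$.
\end{proof}

To improve the type we use stretching, as introduced by Branner and Hubbard \cite{BH}. For $s\ge1$, let $R_s(z)=z|z|^{s-1}$. Given $x=(f,\iota)\in H(\Sigma)$, consider the Beltrami coefficient of $R_s\circ\varphi_a^{-1}$ on each $B_a$. Since $R_s$ is multiplicative, this coefficient is $f$-invariant and does not depend on the target. Pull it back to the basin of $A$, extend it by zero, and straighten it by a map $\psi$. We obtain a point $x^s\in H(\Sigma)$, with $x^1=x$.

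The point $x^s$ depends continuously on $(x,s)$, because the coefficients converge almost everywhere as in the proof of Theorem~\ref{thm:depth}. For every target $B$ of $x$, the maps $\psi\circ\varphi_a\circ R_s^{-1}$ show that $\psi(B)$ is a target of $x^s$ with $r(\psi(B))=r(B)^s$.

\begin{proposition}\label{prop:core}
If two points of type $(0,m)$ lie in the same component of $H(\Sigma)$, then they lie in the same component of $Z_{m+2|Q|}(\Sigma)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:depth}, the two points are joined by a path $x_t$ of depth at most $2|Q|$. By Lemma~\ref{lem:target} and compactness, there is $r<1$ such that every $x_t$ has a target $B$ with $f^{2|Q|}(V)\subset\inte B$ and $r(B)\le r$. Choose $s$ with $r^s<1/8$. Stretch $x_0$ to $x_0^s$, follow the path $x_t^s$, and return from $x_1^s$ to $x_1$. All points on the way have type $(2|Q|,m)$, and Lemma~\ref{lem:round} applies.
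\end{proof}

\section{Hyperbolic components}

Let $\cP$ be $\Rat_d$ or $\Poly_d$. Call a critical point \emph{movable} unless $\cP=\Poly_d$ and the point is $\infty$. For $n\ge2$, a hyperbolic map $f\in\cP$ is \emph{$n$-regular} if its movable critical points $c$ are simple, and the points $f^i(c)$, $0\le i\le n$, are distinct from each other and from the attracting periodic points. No such coincidence holds identically on the irreducible variety $\cP$. So in each hyperbolic component, the maps that are not $n$-regular form a proper analytic subset, and its complement is connected and dense.

An $n$-regular map defines a scheme $\Sigma(f,n)$. The set $A$ consists of all attracting periodic points, $Q$ consists of $A$ and the points $f^i(c)$ above, and $V$ consists of the points $f^n(c)$. The marking $\iota$ is the inclusion. An \emph{isomorphism} of schemes is a bijection preserving $A$, $P$, $\tau$ and $\delta$.

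\begin{lemma}\label{lem:components}
Let $f,g\in\cP$ be $n$-regular, let $\Sigma=\Sigma(f,n)$, and suppose that $(f,\iota)\in H(\Sigma)$.
\begin{enumerate}
\item If $f$ and $g$ lie in the same hyperbolic component of $\cP$, then there is an isomorphism $\kappa\colon\Sigma\to\Sigma(g,n)$ such that $(f,\iota)$ and $(g,\kappa)$ lie in the same component of $H(\Sigma)$.
\item If, for some isomorphism $\kappa$, the points $(f,\iota)$ and $(g,\kappa)$ lie in the same component of $Z_\ell(\Sigma)$, then $f$ and $g$ lie in the same hyperbolic component of $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Join $f$ to $g$ by a path of $n$-regular maps, and continue the marking along it. The Julia set moves by an ambient isotopy along the path \cite{MSS,McM}, and the marked points never meet it. So the free points remain in the immediate basins.

(2) In this scheme every critical orbit reaches $V$ or $A$, so all maps in $Z_\ell(\Sigma)$ are hyperbolic. This settles the case of $\Rat_d$. In the polynomial case, $\infty$ is the only critical point in $A$, so $\kappa$ fixes it. Conjugate the path by a continuous family of M\"obius maps that keeps this marked point at $\infty$. We get a path of hyperbolic polynomials from $f$ to an affine conjugate of $g$, and the affine group is connected.
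\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The hypothesis is an open condition by Lemma~\ref{lem:target}, so we may assume that $f$ and $g$ are $(N+1)$-regular. Let $\Sigma=\Sigma(f,N+1)$, so that $|Q|=p+(2d-2)(N+2)$. Lemma~\ref{lem:components}(1) gives markings of $f$ and $g$ that have depth $0$ and lie in one component of $H(\Sigma)$. Join them by a path of depth at most $2|Q|$. Along this path, every critical point enters the linearization disks within $N+1+2|Q|\le4d(N+2)+2p$ steps.
\end{proof}

Let $Y_\ell$ be the set of $f\in\Rat_d$ such that, for each critical point $c$, there are a round disk $D$ and integers $0\le i\le\ell$ and $1\le j\le \ell$ with $f^i(c)\in D$ and $f^j(\ov D)\subset D$. These sets are open and semialgebraic, and their union is the set of hyperbolic maps.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Choose an $(n+1)$-regular map $f$ in one of the components in question. It has at most $n$ attracting periodic points, and every critical point reaches an immediate basin within $n$ steps. So $(f,\iota)\in H(\Sigma)$ for $\Sigma=\Sigma(f,n+1)$. By Theorem~\ref{thm:depth} and stretching, the same component of $H(\Sigma)$ contains a point of type $(0,1)$. This point lies in $Z_{n+1}(\Sigma)$ by Lemma~\ref{lem:round}. Hence the hyperbolic component of $f$ meets $Y_{2n+2}$.

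It remains to count the components of $Y_\ell$. Fixing the integers $i,j$ for each of the $2d-2$ critical points expresses $Y_\ell$ as a union of at most $(\ell+1)^{4d-4}$ sets. Each of them is defined by a formula in which the numbers of variables and polynomials depend only on $d$, and the degrees are $O(d^\ell)$. By Theorem~\ref{thm:RAG}, the number of components of $Y_\ell$ grows at most exponentially in $\ell$.
\end{proof}

The centers of the family $z^d+c$ show that exponential growth does occur.

\section{Conjugacy classes}

Let $f$ be a subhyperbolic map that has infinite critical orbits, none of which converges to a superattracting cycle. Let $A$ be the union of the cycles that attract them, so that $\delta=1$ on $A$. Say that $n$ is \emph{large enough} for $f$ if some target $B$ contains $f^n(c)$ in its interior for every critical point $c$ with infinite orbit.

Divide these critical points into classes, putting two of them in the same class if their forward orbits meet. For each class, let $v$ be the first point common to the forward orbits of the points $f^n(c)$, with $c$ in the class. Let $V$ be the set of these points $v$. Let $P$ consist of $A$, the finite critical orbits, and the points that precede $V$ on the infinite critical orbits. This defines a scheme $\Sigma'(f,n)$, and the inclusion $\iota$ is a marking with $V\subset\inte B$. The orbits of the free points are infinite and pairwise disjoint; we call a marked map with this property \emph{generic}.

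\begin{proposition}\label{prop:conjugacy}
Let $f,g$ be as above, let $n$ be large enough for both, and let $\Sigma=\Sigma'(f,n)$.
\begin{enumerate}
\item If $\theta$ is an orientation-preserving conjugacy from $f$ to $g$, then $\kappa=\theta\circ\iota$ is an isomorphism $\Sigma\to\Sigma'(g,n)$, and $(f,\iota)$ and $(g,\kappa)$ lie in the same component of $H(\Sigma)$.
\item If, for some isomorphism $\kappa$, the points $(f,\iota)$ and $(g,\kappa)$ lie in the same component of $Z_\ell(\Sigma)$, then $f$ and $g$ are quasiconformally conjugate.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The construction of the scheme is invariant under conjugacy, which gives the first claim. The space of orbits in $B\setminus A$ is a union $T_f$ of tori, one for each cycle. Mark on it the orbits of the free points. The conjugacy induces a homeomorphism $\theta\colon T_f\to T_g$. Choose an isotopy $\chi_t$ of $T_f$, fixing the marked points, such that $\theta\circ\chi_1$ is a diffeomorphism.

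Lift $\chi_t$ to the Koenigs coordinates. Near a sufficiently small target $B'$ we get an isotopy of embeddings that commutes with $f$ and fixes the points of $O=\bigcup_{i\ge0}f^i(Q)$. Extend it to an isotopy rel $O$ of the sphere, still denoted $\chi_t$, and let $\tilde\chi_t$ be its lift under $f$. By uniqueness of lifts, $\tilde\chi_t=\chi_t$ on $B'$. The maps $\theta_0=\theta\circ\chi_1$ and $\theta_1=\theta\circ\tilde\chi_1$ satisfy $\theta_0\circ f=g\circ\theta_1$. They are isotopic rel $B'\cup O$ through the maps $\theta\circ\chi_1\circ\chi_t^{-1}\circ\tilde\chi_t$.

Near $B'$, the map $\theta_0$ is quasiconformal and its Beltrami coefficient is $f$-invariant. Pull this coefficient back to the basin of $A$ and extend it by zero, obtaining $\mu$. Straightening $t\mu$, $0\le t\le1$, gives a path in $H(\Sigma)$ from $(f,\iota)$ to a point $(\psi\circ f\circ\psi^{-1},\psi\circ\iota)$. Lemma~\ref{lem:rigid}, applied to $\theta_0\circ\psi^{-1}$ and $\theta_1\circ\psi^{-1}$ with $D=\psi(B')$, shows that this point is M\"obius conjugate to $(g,\kappa)$.

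(2) The maps in $Z_\ell(\Sigma)$ have attracting cycles, so they are not Latt\`es maps. By Theorem~\ref{thm:Epstein}, the component $C$ in question is a connected complex manifold. Its non-generic points form a countable union of analytic subsets, which are proper because $(f,\iota)$ is generic. Hence the set $G$ of generic points of $C$ is connected.

The set $G$ is also open. Indeed, a point is generic exactly when the orbits of the free points avoid $A$ and project to distinct points of the quotient tori. This persists under perturbation, since the cycles in $A$ are nowhere superattracting on $C$. On $G$, the critical orbit relations are determined by $\Sigma$. By Theorem~\ref{thm:MS}, all maps in $G$ are quasiconformally conjugate, and $G$ contains both $(f,\iota)$ and $(g,\kappa)$.
\end{proof}

\section{Checking equivalence}

We first note that the data used above can be computed.

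\begin{lemma}\label{lem:compute}
Given a subhyperbolic map $f$ with algebraic coefficients, one can compute its attracting cycles and determine which critical orbits are finite. For any nonempty union $A$ of attracting cycles, one can compute integers $n,m$ such that some target $B$ satisfies $r(B)^m<1/8$ and contains $f^n(c)$ in its interior for every critical point $c$ attracted to $A$. If no cycle in $A$ is superattracting, one can also determine whether and where two infinite critical orbits attracted to $A$ meet.
\end{lemma}

\begin{proof}
Enumerate the cycles of $f$ by exact computation with algebraic numbers. At an attracting cycle, the classical constructions of the Koenigs and B\"ottcher coordinates converge on an explicit disk at an explicit geometric rate \cite{Mil}. So we can compute a small target and its coordinates to any precision.

In parallel, follow each critical orbit until it repeats or is seen to enter the interior of one of the targets found so far. One of these events must happen. An orbit in a target is finite exactly when its current point is periodic. Every attracting cycle attracts a critical point, so all of them are found in this way. The integers $n$ and $m$ can now be read off.

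In the last case, $f$ is injective on $B$. So the orbits of two points of $B\setminus A$ meet exactly when one point is an iterate of the other. Approximate Koenigs coordinates of the two points bound the number of iterates needed, and the finitely many possibilities can be checked exactly.
\end{proof}

Both $n$ and $m$ may be increased, so we can choose common values for two maps, with $n\ge2$.

\medskip\noindent
\textbf{Algorithm 1} (for hyperbolic maps $f,g\in\cP$).
\begin{enumerate}
\item Search for an integer $\ell_0$ and two open boxes with rational corners in the coefficient space of $\cP$, both contained in $Y_{\ell_0}$, one containing $f$ and the other containing $g$.
\item \textbf{For all} pairs of maps with coefficients in $\QQ(i)$, one from each box, compute $n$ and $m$ by Lemma~\ref{lem:compute}, using all attracting cycles. As soon as both maps of a pair are $n$-regular, replace $f,g$ by this pair and go to step~(3).
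\item Form $\Sigma=\Sigma(f,n)$ and $\Sigma(g,n)$, and put $\ell=m+2|Q|$.
\item \textbf{For all} isomorphisms $\kappa\colon\Sigma\to\Sigma(g,n)$, test whether $(f,\iota)$ and $(g,\kappa)$ lie in the same component of $Z_\ell(\Sigma)$. If they do, output \textbf{same component} and halt.
\item Output \textbf{different components} and halt.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Step (1) terminates because the open sets $Y_\ell$ exhaust the hyperbolic maps, and the inclusion of a box in $Y_\ell$ is decidable by Theorem~\ref{thm:RAG}. Each box lies in a single hyperbolic component. Step (2) terminates because, by Theorem~\ref{thm:MS}, each box contains an open set of maps that are $n$-regular for every $n$. The test in step (4) is effective by Theorem~\ref{thm:RAG}.

A positive answer is correct by Lemma~\ref{lem:components}(2). Conversely, suppose that $f$ and $g$ lie in the same hyperbolic component, and take $\kappa$ as in Lemma~\ref{lem:components}(1). Both $(f,\iota)$ and $(g,\kappa)$ have type $(0,m)$, so the test succeeds by Proposition~\ref{prop:core}.
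\end{proof}

In particular, the hyperbolic components can be listed without repetition. One enumerates the maps in $\bigcup Y_\ell$ with coefficients in $\QQ(i)$, and discards each map whose component has already appeared.

\medskip\noindent
\textbf{Algorithm 2} (for $f,g$ of the same degree, as in Theorem~\ref{thm:conjugacy}).
\begin{enumerate}
\item Determine which critical orbits are finite. If exactly one of the two maps is postcritically finite, output \textbf{not conjugate} and halt.
\item If both are postcritically finite, decide their Thurston equivalence by \cite{RSY}, output the answer, and halt.
\item Compute $n$ and $m$ by Lemma~\ref{lem:compute}, using the cycles that attract infinite critical orbits. Form $\Sigma=\Sigma'(f,n)$ and $\Sigma'(g,n)$, and put $\ell=m+2|Q|$.
\item \textbf{For all} isomorphisms $\kappa\colon\Sigma\to\Sigma'(g,n)$, test whether $(f,\iota)$ and $(g,\kappa)$ lie in the same component of $Z_\ell(\Sigma)$. If they do, output \textbf{conjugate} and halt.
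\item Output \textbf{not conjugate} and halt.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:conjugacy}]
Conjugate maps have the same degree. We claim that Algorithm~2 decides conjugacy by an orientation-preserving homeomorphism. For postcritically finite rational maps, this relation coincides with Thurston equivalence \cite{DH}. The piecewise linear input needed in step (2) is obtained by lifting a semialgebraic triangulation whose vertices include the postcritical set.

In the remaining case, a positive answer is correct by Proposition~\ref{prop:conjugacy}(2). If a conjugacy exists, then Proposition~\ref{prop:conjugacy}(1) gives an isomorphism $\kappa$ for which $(f,\iota)$ and $(g,\kappa)$ lie in one component of $H(\Sigma)$. Both points have type $(0,m)$, so the test succeeds by Proposition~\ref{prop:core}.

To allow conjugacies that reverse orientation, run the algorithm a second time with $g$ replaced by $z\mapsto\ov{g(\bar z)}$.
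\end{proof}

\begin{thebibliography}{MSS}

\bibitem[BD]{BD} L.~Bartholdi and D.~Dudko, \emph{Algorithmic aspects of branched coverings}, arXiv:1512.05948.

\bibitem[BPR]{BPR} S.~Basu, R.~Pollack and M.-F.~Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.

\bibitem[BDK]{BDK} P.~Blanchard, R.~Devaney and L.~Keen, \emph{The dynamics of complex polynomials and automorphisms of the shift}, Invent. Math. 104 (1991).

\bibitem[BBY]{BBY} S.~Bonnot, M.~Braverman and M.~Yampolsky, \emph{Thurston equivalence to a rational map is decidable}, Mosc. Math. J. 12 (2012).

\bibitem[BFK]{BFK} M.~Boyle, J.~Franks and B.~Kitchens, \emph{Automorphisms of one-sided subshifts of finite type}, Ergodic Theory Dynam. Systems 10 (1990).

\bibitem[BH]{BH} B.~Branner and J.~Hubbard, \emph{The iteration of cubic polynomials, Part I}, Acta Math. 160 (1988).

\bibitem[BCT]{BCT} X.~Buff, G.~Cui and L.~Tan, \emph{Teichm\"uller spaces and holomorphic dynamics}, Handbook of Teichm\"uller theory, Vol.~IV, EMS, 2014.

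\bibitem[CT]{CT} G.~Cui and L.~Tan, \emph{A characterization of hyperbolic rational maps}, Invent. Math. 183 (2011).

\bibitem[DP]{DP} L.~DeMarco and K.~Pilgrim, \emph{The classification of polynomial basins of infinity}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

\bibitem[DH]{DH} A.~Douady and J.~Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. 171 (1993).

\bibitem[Ep]{Ep} D.~B.~A.~Epstein, \emph{Curves on $2$-manifolds and isotopies}, Acta Math. 115 (1966).

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[GOV]{GOV} T.~Gauthier, Y.~Okuyama and G.~Vigny, \emph{Hyperbolic components of rational maps: quantitative equidistribution and counting}, arXiv:1705.05276.

\bibitem[HK]{HK} E.~Hironaka and S.~Koch, \emph{A disconnected deformation space of rational maps}, arXiv:1602.07378.

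\bibitem[KR]{KR} J.~Kiwi and M.~Rees, \emph{Counting hyperbolic components}, arXiv:1003.6104.

\bibitem[Luo]{Luo} Y.~Luo, \emph{On hyperbolic rational maps with finitely connected Fatou sets}, arXiv:2004.02797.

\bibitem[MSS]{MSS} R.~Ma\~n\'e, P.~Sad and D.~Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ec. Norm. Sup\'er. 16 (1983).

\bibitem[McM]{McM} C.~McMullen, \emph{Complex dynamics and renormalization}, Princeton Univ. Press, 1994.

\bibitem[MS]{MS} C.~McMullen and D.~Sullivan, \emph{Quasiconformal homeomorphisms and dynamics III. The Teichm\"uller space of a holomorphic dynamical system}, Adv. Math. 135 (1998).

\bibitem[Mil]{Mil} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem[MP]{MP} J.~Milnor, with an appendix by A.~Poirier, \emph{Hyperbolic components}, arXiv:1205.2668.

\bibitem[Pr]{Pr} F.~Przytycki, \emph{Iterations of rational functions: which hyperbolic components contain polynomials?}, Fund. Math. 149 (1996).

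\bibitem[RSY]{RSY} K.~Rafi, N.~Selinger and M.~Yampolsky, \emph{Centralizers in Mapping Class Group and decidability of Thurston Equivalence}, arXiv:1902.02645.

\bibitem[SY]{SY} N.~Selinger and M.~Yampolsky, \emph{Constructive geometrization of Thurston maps and decidability of Thurston equivalence}, Arnold Math. J. 1 (2015).

\bibitem[WY]{WY} X.~Wang and Y.~Yin, \emph{Global topology of hyperbolic components I: Cantor circle case}, arXiv:1603.09309.

\bibitem[ZJ]{ZJ} G.~Zhang and Y.~Jiang, \emph{Combinatorial characterization of sub-hyperbolic rational maps}, Adv. Math. 221 (2009).

\end{thebibliography}

\end{document}
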